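\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Interior Estimates for a Generalized Abreu Equation\\
by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior estimates of Li, Lian and Sheng for the
generalized Abreu equation on a uniformly $K$-stable polytope. The Hessian is
bounded by the maximum principle, without the Caffarelli--Guti\'errez theory
or Caffarelli's regularity theory for the Monge--Amp\`ere equation.
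\end{abstract}

\noindent\emph{Keywords:} interior estimates, generalized Abreu equation,
two-point maximum principle.

\noindent\emph{MSC:} 53C55, 35J60.

\section{Introduction}

On a toric manifold, prescribing the scalar curvature of an invariant K\"ahler
metric amounts to solving Abreu's equation on a polytope. Donaldson related
this problem to a stability condition \cite{D1}, and showed in dimension two
that uniform stability gives interior estimates \cite{D2}. Chen, Han, Li and
Sheng \cite{CHLS} obtained such estimates in all dimensions.

For toric fibrations \cite{D3} the equation acquires a weight $\D>0$ and
becomes the generalized Abreu equation
\begin{equation}\label{abreu}
\frac1{\D}\sum_{i,j=1}^n\frac{\p^2(\D u^{ij})}{\p\xi_i\p\xi_j}=-A,
\qquad (u^{ij})=(D^2u)^{-1},
\end{equation}
for a convex function $u$ on a polytope $\Delta$. Our purpose is to give a
simpler proof of the following theorem of Li, Lian and Sheng \cite{LLS}. The
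notation is explained in Section \ref{sec-stab}. The polytope and the base
point $p_o$ are fixed, and we do not record the dependence of constants on them.

\begin{theorem}\label{main}
Let $\D>0$ and $A$ be smooth on the closure of a bounded open polytope
$\Delta\subset\R^n$, and let $(\Delta,\D,A)$ be uniformly $K$-stable with
constant $\lambda$. Given $\Omega\subset\subset\Delta$, an integer $k\ge0$ and
$\alpha\in(0,1)$, every solution $u\in\mathbf S_{p_o}$ of \eqref{abreu}
satisfies
\[
\|u\|_{C^{k+3,\alpha}(\Omega)}\le
C\big(n,k,\alpha,\Omega,\D,\|A\|_{C^k(\bar\Delta)},\lambda\big).
\]
\end{theorem}

We also recover the sequential form of the theorem.

\begin{theorem}\label{seq}
Let $(\Delta,\D,A)$ be uniformly $K$-stable and let $A^{(m)}\to A$ in
$C^\infty(\bar\Delta)$. If $u^{(m)}\in\mathbf S_{p_o}$ solves \eqref{abreu} with
$A^{(m)}$ in place of $A$, then a subsequence converges in
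$C^\infty_{\rm loc}(\Delta)$ to a function with positive definite Hessian.
\end{theorem}

The proofs in \cite{CHLS,LLS} pass to a limit of solutions, prove regularity
near one point of strict convexity, and then spread it by means of Legendre
transforms. They rest on three deep results: Caffarelli's theory of strict
convexity \cite{C1}, his $C^{2,\alpha}$ estimate for the Monge--Amp\`ere
equation \cite{C2}, and the Caffarelli--Guti\'errez H\"older estimate
\cite{CG}. The last of these has been avoided in dimension two \cite{D2,WZ}, and
in higher dimensions under additional integral bounds \cite{WZ}. On compact
K\"ahler manifolds there are also the much longer global estimates of Chen and
Cheng \cite{ChC} and their weighted versions \cite{DJL,HL,JP}.

We use none of these results. Our argument deals with a single solution and has
three steps. Put $\F=\D/\det D^2u$ and $d=\operatorname{dist}(\cdot,\p\Delta)$.

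First, in Section \ref{sec-det} we show that
\[
C^{-1}e^{-C|\nabla u|}\le\F\le Cd^{1/n}.
\]
Bounds of both kinds are known \cite{D2,CHLS,LLS}, and we give short proofs.
The right-hand one comes from Aleksandrov's classical argument. For the
left-hand one we simplify the test function of \cite{CHLS}; similar additive
test functions occur in \cite{FS,ChC}.

Second, we compare the two bounds. They force $|\nabla u|$ to blow up at
$\p\Delta$ at a uniform rate. Hence every point of $\Omega$ is the center of a
section of definite height that stays a definite distance from $\p\Delta$. This
replaces the limiting arguments.

Third, on such a section one application of the maximum principle bounds
$D^2u$, its inverse and $\nabla\F$ together. We double the variables, as in
Ishii and Lions \cite{IL}, and measure the separation of two points by
\begin{equation}\label{r}
r(\xi,\eta)=\big[(\nabla u(\xi)-\nabla u(\eta))\cdot(\xi-\eta)\big]^{1/2}.
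\end{equation}
This is the extrinsic distance on the graph of $\nabla u$ in pseudo-Euclidean
space, which Jost and Xin \cite{JX} and Yuan \cite{Y} used for $\det D^2u=1$.
The work closest to this step is that of Hung, Liu and Trudinger \cite{HLT}.
They obtain Hessian bounds for the Monge--Amp\`ere equation from multi-point
maximum principles that have, like ours, a logarithmic profile and an additive
localization term. There a modulus of continuity of the right-hand side is
given, whereas here the continuity of the determinant has to be proved. To our
knowledge, the arguments of the second and third steps are new.

After the third step the equations are uniformly elliptic. The only estimates
we quote are the textbook ones for that case: Evans--Krylov, $L^p$ and Schauder.

\section{Uniform stability}\label{sec-stab}

Write $\Delta=\bigcap_l\{\delta_l>0\}$, with one affine function $\delta_l$ for
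each facet $E_l$, and put $\nu_l=\nabla\delta_l$. The polytope need not be
Delzant or simple. Let $d\mu$ be Lebesgue measure, and let $d\sigma$ be
$|\nu_l|^{-1}$ times the area measure on $E_l$. We take $p_o\in\Delta$ as the
origin and put $R=\operatorname{diam}\Delta$. Repeated indices $i,j$ are summed.

Let $\mathcal C_{p_o}$ be the class of convex functions
$u\in C(\bar\Delta)\cap C^\infty(\Delta)$ with $u\ge u(p_o)=0$. The subclass
$\mathbf S_{p_o}$ is defined by Guillemin's boundary conditions:
\[
u-v\in C^\infty(\bar\Delta),\qquad v=\sum_l\delta_l\log\delta_l .
\]
As usual \cite[Definition 1]{D2}, these conditions include that $u$ and its
restrictions to the open faces have positive definite Hessian. The condition on
the faces is tacit in \cite{LLS}, where both assertions of Lemma \ref{bdry}
below are taken as known. We use it only to prove that lemma. Set
\[
\mathcal L_A(u)=\int_{\p\Delta}u\,\D\,d\sigma-\int_\Delta Au\,\D\,d\mu .
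\]

\begin{defn}
The triple $(\Delta,\D,A)$ is \emph{uniformly $K$-stable} with constant
$\lambda>0$ if $\mathcal L_A$ is zero on affine functions and
\begin{equation}\label{stab}
\mathcal L_A(u)\ge\lambda\int_{\p\Delta}u\,\D\,d\sigma
\qquad\text{for all }u\in\mathcal C_{p_o}.
\end{equation}
\end{defn}

From now on $u$ is as in Theorem \ref{main}. In Sections
\ref{sec-stab}--\ref{sec-hess}, constants $C,C_1,C_2$ depend only on $n$, $\D$,
$\lambda$ and a bound for $|A|$, and in Section \ref{sec-hess} also on $\Omega$.
Bounds written with $O(\cdot)$ may depend on $u$, and are used only
qualitatively.

The next two lemmas are Donaldson's when $\D=1$ and $\Delta$ is simple
\cite[Section 2]{D2}. We include proofs in order to cover all weights and
polytopes.

\begin{lemma}\label{bdry}
We have $\F\to0$ at $\p\Delta$, and $\mathcal L_A(u)=n\int_\Delta\D\,d\mu$.
\end{lemma}

\begin{proof}
The last term in
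\begin{equation}\label{hess}
D^2u=\sum_l\delta_l^{-1}\nu_l\otimes\nu_l+D^2(u-v)
\end{equation}
is continuous on $\bar\Delta$. Suppose that $y_m\cdot D^2u(p_m)y_m\to0$, where
$p_m\to p\in\bar\Delta$ and $y_m\to y\ne0$. By \eqref{hess}, $y$ is tangent to
the open face containing $p$, and the Hessian of $u$ on that face is degenerate
at $p$. This is excluded, so $u^{ij}=O(1)$. Now \eqref{hess} gives
$\delta_l^{-1}\nu_l\otimes\nu_l\le O(1)D^2u$. Therefore $\F\to0$ at $\p\Delta$,
and
\[
\kappa_l:=\nu_l\cdot(D^2u)^{-1}\nu_l=O(\delta_l).
\]
Applying \eqref{hess} to the vector $(D^2u)^{-1}\nu_l=O(\delta_l^{1/2})$ shows
that $\kappa_l/\delta_l\to1$ at interior points of $E_l$.

Let $\tau$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Put $\chi=\prod_l\tau(\delta_l/\eps)$. Testing \eqref{abreu} with $\chi u\D$
gives
\[
-\int_\Delta A\chi u\,\D\,d\mu
=\int_\Delta\big(n\chi+2u^{ij}\chi_iu_j+u\,u^{ij}\chi_{ij}\big)\D\,d\mu .
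\]
Let $\eps\to0$. By the Cauchy--Schwarz inequality, $u^{ij}\chi_iu_j$ is
$O(\eps^{-1/2}|\log\eps|)$, and its support has volume $O(\eps)$. The terms of
$u^{ij}\chi_{ij}$ in which two different factors are differentiated are
$O(\eps^{-1})$, with support of volume $O(\eps^2)$. So these contributions tend
to zero. The remaining terms contain
$\eps^{-2}\kappa_l\tau''(\delta_l/\eps)$. As $\int t\tau''(t)\,dt=-1$, their
contribution tends to $-\int_{\p\Delta}u\,\D\,d\sigma$ by dominated convergence.
\end{proof}

\begin{lemma}\label{grad}
We have $0\le u\le Cd^{-n}$ and $|\nabla u|\le Cd^{-n-1}$ in $\Delta$.
\end{lemma}

\begin{proof}
A function in $\mathcal C_{p_o}$ is nondecreasing along rays from $p_o$, so it
satisfies
\begin{equation}\label{L1}
\int_\Delta u\,d\mu\le C\int_{\p\Delta}u\,\D\,d\sigma .
\end{equation}
For our solution the right-hand side is bounded, by \eqref{stab} and Lemma
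\ref{bdry}. By convexity, $u(\xi)$ is at most the mean of $u$ over
$B_{d(\xi)}(\xi)$, and $|\nabla u(\xi)|$ is at most $2/d(\xi)$ times the
supremum of $u$ over $B_{d(\xi)/2}(\xi)$.
\end{proof}

\section{Estimates of the Determinant}\label{sec-det}

Define
\[
Lg=u^{ij}g_{ij},\qquad \tilde Lg=\D^{-1}\p_i(\D u^{ij}g_j).
\]
The cofactor matrix $(U^{ij})$ of $D^2u$ is divergence free, and
$\D u^{ij}=\F U^{ij}$. Hence
$\p_j(\D u^{ij})=U^{ij}\F_j=\D u^{ij}(\log\F)_j$, and \eqref{abreu} takes either
of the forms
\begin{equation}\label{forms}
L\F=-A\F,\qquad \tilde L\log\F=-A .
\end{equation}

\subsection{The lower bound}

\begin{lemma}\label{lower}
We have $\F\le Cd^{1/n}$ in $\Delta$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Delta$ and consider the convex set
\[
X=\{x\in\R^n:\ \F(\xi)+x\cdot(\zeta-\xi)>0\text{ for all }\zeta\in\bar\Delta\}.
\]
It contains the open ball of radius $\F(\xi)/R$ about $0$. It also contains
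$t\nu$ for $0\le t<\F(\xi)/d(\xi)$, where $\nu$ is the inner unit normal of a
facet nearest to $\xi$. Thus $\F(\xi)^n\le Cd(\xi)\mu(X)$.

Since $\F$ vanishes on $\p\Delta$, for $x\in X$ the function
$\F(\zeta)-x\cdot\zeta$ has an interior maximum. So $X\subset\nabla\F(\Gamma)$,
where $\Gamma=\{D^2\F\le0\}$. On $\Gamma$, the arithmetic-geometric mean
inequality and \eqref{forms} give
\[
\det(-D^2\F)\le(A\F/n)^n\det D^2u\le C\,\F^{n-1}.
\]
By the area formula, $\F(\xi)^n\le Cd(\xi)(\max\F)^{n-1}$. Taking $\xi$ to be a
maximum point yields $\max\F\le C$, and the lemma follows.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{upper}
We have $\log\F\ge-C(1+|\nabla u|)$ in $\Delta$.
\end{lemma}

\begin{proof}
Consider the functions $f=\xi\cdot\nabla u-u$ and $\psi=(1+|\nabla u|^2)^{1/2}$
on $\Delta$, and put $a=d(0)/2$, $b=\min_l\delta_l(0)$. Convexity gives
$f(\xi)\ge\zeta\cdot\nabla u(\xi)-u(\zeta)$ for every $\zeta\in\Delta$. Using
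this for $|\zeta|\le a$, together with Lemma \ref{grad}, we get
\[
0\le f\le R|\nabla u|,\qquad \psi\le f/a+C .
\]
With $K=(3n+1)/a+(n+1)/b$, it follows that
\begin{equation}\label{G}
G:=\log\F+Kf-\psi\ \ge\ \log\F+3n\psi+\frac{n+1}{b}f-C .
\end{equation}
Since $u-v$ is smooth on $\bar\Delta$, we have $\log\F\ge n\log d-O(1)$ and
\[
f=-\sum_l\delta_l(0)\log\delta_l+O(1)\ge-b\log d-O(1).
\]
So $G\to+\infty$ at $\p\Delta$, and $G$ has an interior minimum point $p$.

From $u^{ij}f_j=\xi_i$ and $u^{ij}\psi_j=u_i/\psi$ we obtain
\begin{align*}
\tilde Lf&=n+\xi\cdot\nabla\log\D\le C,\\
\tilde L\psi&=\psi^{-1}u_{ii}-\psi^{-3}u_iu_ju_{ij}
+\psi^{-1}\nabla u\cdot\nabla\log\D\ge\psi^{-3}u_{ii}-C .
\end{align*}
By \eqref{forms}, the inequality $\tilde LG(p)\ge0$ therefore gives
$u_{ii}\le C\psi^3$ at $p$. Hence $\log\F\ge-3n\log\psi-C$ at $p$, and
$G(p)\ge-C$ by \eqref{G}. Thus $\log\F\ge-Kf-C\ge-KR|\nabla u|-C$ throughout
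$\Delta$.
\end{proof}

\section{The Hessian estimate in a section}\label{sec-hess}

For $q\in\Omega$ put $w_q(\xi)=u(\xi)-u(q)-\nabla u(q)\cdot(\xi-q)\ge0$. We first
show that the sections of $u$ stay away from the boundary.

\begin{lemma}\label{section}
There is $\eps\ge C^{-1}$ such that $\{w_q\le\eps\}\subset\{d\ge\eps\}$ for all
$q\in\Omega$.
\end{lemma}

\begin{proof}
Lemmas \ref{lower} and \ref{upper} together give
$d\ge C^{-1}e^{-C|\nabla u|}$. By Lemma \ref{grad} we can thus choose
$\eps\ge C^{-1}$ so that $d\ge2\eps$ wherever
$|\nabla u|\le1+\sup_\Omega|\nabla u|$.

Let $d_l=\delta_l/|\nu_l|$, so that $d=\min_ld_l$. At each boundary point, $u$
has derivative $-\infty$ in the direction of $p_o$. Hence $w_q+d_l$ attains its
minimum at an interior point $\zeta$. There $|\nabla u(\zeta)-\nabla u(q)|=1$,
and so $w_q+d_l\ge d_l(\zeta)\ge2\eps$ on $\bar\Delta$. Minimizing over $l$
gives $w_q+d\ge2\eps$.
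\end{proof}

The next lemma is a computation with the function $r$ of \eqref{r}, and does not
use the equation. Write $J=\log\det D^2u$, and $|y|_P=(y\cdot Py)^{1/2}$ for a
positive definite matrix $P$.

\begin{lemma}\label{couple}
Fix $\xi\ne\eta$ in $\Delta$, and put $z=\xi-\eta$, $P=D^2u(\xi)$,
$Q=D^2u(\eta)$. There are constant vectors
$V_1,\dots,V_{n+1}\in\R^n\times\R^n$, with
\[
V_n=(z/|z|_P,\,0),\qquad V_{n+1}=(0,\,-z/|z|_Q),
\]
such that the following hold at $(\xi,\eta)$, where $\M=\sum_m\p_{V_m}^2$,
$s=\p_{V_n}r$ and $t=\p_{V_{n+1}}r$:
\begin{itemize}
\item[\rm(a)] $\M\big(g(\xi)+h(\eta)\big)=Lg(\xi)+Lh(\eta)$ for all smooth $g,h$;
\item[\rm(b)] $s,t\ge1$, \ $|z|_P\le2rs$ and $|z|_Q\le2rt$;
\item[\rm(c)] $2r\,\M r\le z\cdot\big(\nabla J(\xi)-\nabla J(\eta)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a basis $\theta_1,\dots,\theta_{n-1}$ of $z^\perp$ that is orthogonal for
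both quadratic forms $P^{-1}$ and $Q^{-1}$. For $m<n$ let
\[
V_m=(a_m,b_m)=\left(\frac{P^{-1}\theta_m}{|\theta_m|_{P^{-1}}},\
\frac{Q^{-1}\theta_m}{|\theta_m|_{Q^{-1}}}\right).
\]
The $a_m$ and $z/|z|_P$ form a $P$-orthonormal basis, and the $b_m$ and
$-z/|z|_Q$ form a $Q$-orthonormal basis. This gives (a). Differentiating $r^2$
once, we find
\[
s=\frac{|z|_P^2+r^2}{2r|z|_P},\qquad t=\frac{|z|_Q^2+r^2}{2r|z|_Q},
\]
which gives (b). For any $V=(a,b)$,
\[
\p_V^2(r^2)=D^3u(\xi)[a,a,z]-D^3u(\eta)[b,b,z]+2(Pa-Qb)\cdot(a-b).
\]
The last term equals $2$ for $V_n$ and for $V_{n+1}$. For $m<n$ it is
nonpositive, because
\[
(Pa_m-Qb_m)\cdot(a_m-b_m)
=2-\frac{|\theta_m|_{Q^{-1}}}{|\theta_m|_{P^{-1}}}
-\frac{|\theta_m|_{P^{-1}}}{|\theta_m|_{Q^{-1}}}\le0 .
\]
Summing over $m$ and using $u^{ij}u_{ijl}=J_l$, we get
$\M(r^2)\le z\cdot(\nabla J(\xi)-\nabla J(\eta))+4$. On the other hand,
$\M(r^2)\ge2r\,\M r+2(s^2+t^2)\ge2r\,\M r+4$. This proves (c).
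\end{proof}

\begin{theorem}\label{C2}
In $\Omega$ we have $C^{-1}I\le D^2u\le CI$ and $|\nabla\F|\le C$.
\end{theorem}

\begin{proof}
Fix $q\in\Omega$, and write $w=w_q$, $S=\{w\le\eps\}$. By Lemmas \ref{section},
\ref{grad}, \ref{lower} and \ref{upper}, $S$ is a compact subset of $\Delta$ and
\begin{equation}\label{onS}
|\nabla w|+|\log\F|\le C\quad\text{on }S .
\end{equation}
Let $e$ be a unit vector and $N=\max_S\F+R+R^2$. On $S\times S$ consider
\[
\Psi(\xi,\eta)=\F(\xi)-\F(\eta)+e\cdot(\xi-\eta)+|\xi-\eta|^2
-\frac N\eps\big(w(\xi)+w(\eta)\big)-\omega(r),
\]
where $\omega(r)=M^{-1}\log(1+MBr)$ and the constants $M,B>0$ will be chosen
below. Note that $\omega'=Be^{-M\omega}$ and $\omega''=-M\omega'^2$.

\medskip\noindent
\textbf{Claim.} For suitable $M,B\le C$ we have $\Psi\le0$.

\medskip
Suppose that $\Psi$ has a positive maximum at $(\xi,\eta)$. Then $\xi\ne\eta$,
and the choice of $N$ gives $w(\xi)<\eps$, $w(\eta)<\eps$ and $\omega<N$. In
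particular the maximum is interior. We use the notation of Lemma \ref{couple} at
this point, and put $T=s^2+t^2\ge2$. The constants $C,C_1,C_2$ in the following
computation do not depend on $M$ or $B$.

The equations $\p_{V_n}\Psi=\p_{V_{n+1}}\Psi=0$, with \eqref{onS} and (b), give
\[
|z\cdot\nabla\F(\xi)|+|z\cdot\nabla\F(\eta)|
\le C|z|+\omega'\big(s|z|_P+t|z|_Q\big)\le C|z|+2r\omega'T .
\]
Since $J=\log\D-\log\F$, it follows from (c) and \eqref{onS} that
\[
\M r\le C_1\Big(\frac{|z|}r+\omega'T\Big).
\]
The function $|\xi-\eta|^2$ is convex. Keeping only the direction $V_n$ and using
(b), we find
\[
\M|\xi-\eta|^2\ge\frac{2|z|^2}{|z|_P^2}\ge\frac{|z|^2}{2r^2T}.
\]
By (a), together with $L\F=-A\F$ and $Lw=n$, the terms of $\Psi$ containing $\F$,
$e$ or $w$ contribute at least $-C_2$ to $\M\Psi$. Altogether,
\begin{align*}
0\ge\M\Psi&\ge-C_2+\frac{|z|^2}{2r^2T}-C_1\omega'\frac{|z|}r+(M-C_1)\,\omega'^2T\\
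&\ge-C_2+\big(M-C_1-\tfrac12C_1^2\big)\,\omega'^2T .
\end{align*}
Take $M=1+C_1+\frac12C_1^2$ and $B=e^{MN}\sqrt{C_2+1}$. The last inequality gives
$\omega'^2\le C_2$, while $\omega<N$ gives $\omega'^2>C_2+1$. This contradiction
proves the claim.

Now let $H=D^2u(q)$. Divide $\Psi(q+he,q)\le0$ by $h>0$ and let $h\to0$. Since
$w(q+he)=O(h^2)$ and $r/h\to|e|_H$, we obtain
$e\cdot\nabla\F(q)+1\le B|e|_H$. The same holds for $-e$, so
\[
1+|e\cdot\nabla\F(q)|\le B|e|_H\qquad\text{for every unit vector }e .
\]
Thus $H\ge B^{-2}I$. As $\det H\le C$ by \eqref{onS}, we get $H\le CI$, and then
$|\nabla\F(q)|\le C$.
\end{proof}

\section{Proof of the Main Theorem}

We use the Evans--Krylov estimate with H\"older right-hand side
\cite[Theorems 6.6 and 8.1]{CC}, in the following form. \emph{Let $\Phi$ be a
concave, uniformly elliptic function on symmetric matrices. There are
$\beta\in(0,1)$ and $C$, depending only on $n$ and the ellipticity constants,
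such that smooth solutions of $\Phi(D^2u)=g$ in $B_1$ satisfy}
\[
\|u\|_{C^{2,\beta}(B_{1/2})}\le
C\big(\|u\|_{L^\infty(B_1)}+\|g-\Phi(0)\|_{C^{0,\beta}(B_1)}\big).
\]

\begin{proof}[Proof of Theorem \ref{main}]
The estimates above hold on any relatively compact subdomain. We start from a
convex one containing $\bar\Omega$ and shrink it finitely many times. Theorem
\ref{C2} gives $\Lambda^{-1}I\le D^2u\le\Lambda I$ with $\Lambda\le C$. Together
with \eqref{onS}, it also bounds $J=\log(\D/\F)$ in $C^1$. The function
\[
\Phi(X)=\min_{\Lambda^{-1}I\le Y\le\Lambda I}
\big(\operatorname{tr}(YX)-\log\det Y-n\big)
\]
is concave and uniformly elliptic, and it equals $\log\det X$ when
$\Lambda^{-1}I\le X\le\Lambda I$. So $\Phi(D^2u)=J$. By Lemma \ref{grad} and the
estimate just quoted, $u$ is bounded in $C^{2,\beta}$.

It remains to apply linear theory to the equations
\[
L\F=-A\F,\qquad Lu_l=\p_l\log(\D/\F)\quad(1\le l\le n).
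\]
Suppose that $0\le m\le k$, that $u$ is bounded in $C^{m+2,\beta}$, and that $\F$
is bounded in $C^m$. This holds for $m=0$. Then the coefficients of $L$ are
bounded in $C^{m,\beta}$, and $A\F$ is bounded in $C^m$. The interior $L^p$
estimate \cite[Theorem 9.11]{GT}, applied to the first equation and its
derivatives, bounds $\F$ in $W^{m+2,p}$ for every $p<\infty$. Hence $\F$ is
bounded in $C^{m+1,\gamma}$ for every $\gamma<1$. The interior Schauder estimates
\cite[Chapter 6]{GT} for the second equation now bound $u$ in $C^{m+3,\beta}$,
which completes the inductive step.

After the step $m=k$, the coefficients and the right-hand side of the second
equation are bounded in $C^{k,\alpha}$. One more application of the Schauder
estimates bounds $u$ in $C^{k+3,\alpha}(\Omega)$. The function $A$ has entered
only through \eqref{stab} and a bound for $\|A\|_{C^k(\bar\Delta)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seq}]
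By \eqref{L1}, for large $m$ the inequality \eqref{stab} holds for $A^{(m)}$ with
constant $\lambda/2$. This inequality is the only part of the stability
assumption that we have used. So the estimates of Theorems \ref{main} and
\ref{C2} hold for $u^{(m)}$ uniformly in $m$. The Arzel\`a--Ascoli theorem gives
a subsequence converging in $C^\infty_{\rm loc}(\Delta)$, and the lower bound for
the Hessian passes to the limit.
\end{proof}

\end{document}
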